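\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FunA}{\mathcal{A}}
\newcommand{\FunS}{\mathcal{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\begin{document}
\title{Stone Duality for\\ Cancellative Strictly Categorical Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We extend the non-commutative Stone and Priestley dualities to skew lattices
  which need not be normal and need not have a zero. We show that the category
  of right-handed cancellative strictly categorical skew lattices, with all
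  homomorphisms, is dual to a category of pairs of étale spaces over a Priestley
  space, equipped with a local system. We then remove the assumption of
  right-handedness and describe the groups which act in the local systems. In
  particular, we obtain a Stone duality for all cancellative skew lattices whose
  lattice reflection is a generalized Boolean algebra. Finally, we answer two
  questions of Leech about order-closed skew lattices, and use the duality to
  construct a distributive, symmetric, strictly categorical skew lattice outside
  the variety generated by the primitive ones.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The dualities of Stone~\cite{Stone} and Priestley~\cite{Priestley} have
counterparts in which meets and joins do not commute. Bauer and
Cvetko-Vah~\cite{BC} proved that right-handed skew Boolean algebras with
intersections are dual to surjective étale maps between locally compact Boolean
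spaces, and Kudryavtseva~\cite{Ku} gave a duality which does not require
intersections. These three authors, with Gehrke and van Gool~\cite{BCGGK}, then
showed that one-handed strongly distributive skew lattices with zero are dual to
sheaves over local Priestley spaces. That is the largest class of skew lattices
for which we know of such a duality, although the theory has since been carried
over to distributive bands~\cite{BG} and to non-commutative frames~\cite{CHL}.
All these structures are \emph{normal}: the elements below any given element
commute. Normality gives an element exactly one restriction to each smaller
domain, which is why it can be viewed as a section of a sheaf. The condition can
fail already in a skew lattice with two $\DD$-classes.

Our contribution is a duality without normality. It applies to the cancellative
skew lattices in which the elements of each \emph{interval} commute, known as
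the strictly categorical ones. This variety contains the strongly distributive
skew lattices, their order duals, and all skew lattices with two $\DD$-classes.
It also contains every cancellative skew lattice whose lattice reflection is a
generalized Boolean algebra, in particular every skew lattice of idempotents in
a ring which has such a reflection. We assume neither a zero nor bounds, and we
admit all homomorphisms. Two things change on the topological side. An element
takes values outside its support as well as inside, so there are two étale
spaces. Moreover, these determine the algebra only up to a covering, so a
fundamental group appears. In the case of two $\DD$-classes this recovers
Leech's description of primitive skew lattices by groups acting on
cosets~\cite{L93}, which together with~\cite{BCGGK} is the closest earlier work.

Section~\ref{sec:preliminaries} collects what we need about skew lattices, local
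systems and étale maps, and Section~\ref{sec:commutative} recalls Priestley
duality for lattices without bounds. In Section~\ref{sec:duality} we prove the
duality, first for right-handed algebras (Theorem~\ref{thm:main}) and then in
general. In Section~\ref{sec:variations} we recover the known dualities, and
describe the local systems explicitly when the reflection is bounded or
relatively complemented. In Section~\ref{sec:varieties} we answer two questions
from Leech's monograph~\cite{Lbook} affirmatively, and show by a sixteen-element
example that the second answer does not extend to all our algebras.

\section{Preliminary definitions}
\label{sec:preliminaries}

We begin with the algebraic notions, for which our general reference
is~\cite{Lbook}, and then turn to the topological ones.

\subsection{Skew lattices}

A \emph{skew lattice} is a non-empty set $S$ with associative idempotent
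operations $\land$ and $\lor$ such that
\[
  a \land (a \lor b) = (b \lor a) \land a = a =
  a \lor (a \land b) = (b \land a) \lor a .
\]
In its \emph{natural partial order} $a \leq b$ means
$a \land b = b \land a = a$. The sets $\up c$, $\down a$ and, for $c \leq a$,
$[c,a] = \up c \cap \down a$ are subalgebras. The largest commutative quotient
$S/\DD$ is the \emph{lattice reflection} of $S$. We write $|a|$ for the image of
$a$ in it and call it the \emph{class} of~$a$. Comparable elements of the same
class are equal. A skew lattice with exactly two classes is \emph{primitive}.

We call $S$ \emph{right-handed} if $a \land b \land a = b \land a$, equivalently
$a \lor b \lor a = a \lor b$. In that case
\begin{gather}
  a \land b \leq b, \qquad a \leq a \lor b, \label{eq:R1}\\
  |a| \leq |b| \iff b \land a = a \iff b \lor a = b, \label{eq:R2}
\end{gather}
and each of $a \land b = a$ and $a \lor b = b$ is equivalent to $a \leq b$. We
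use these rules constantly. By~\eqref{eq:R2}, a term of a join may be deleted if
its class is below the class of the join of the preceding terms, and a term of a
meet may be deleted if its class is above that of the meet of the following
terms. The \emph{order dual} of $S$ has $b \lor a$ as the meet and $b \land a$
as the join of $a$ and~$b$. It is right-handed if $S$ is, and ``dually'' always
refers to this symmetry. \emph{Left-handed} skew lattices are the mirror images
of right-handed ones. By Leech's Second Decomposition Theorem~\cite{L89},
Green's relations $\LL$ and $\RR$ give the largest right-handed quotient $S/\LL$
and the largest left-handed quotient $S/\RR$ of any skew lattice, and
\begin{equation}
  \label{eq:decomposition}
  S \cong S/\LL \times_{S/\DD} S/\RR .
\end{equation}

A skew lattice is \emph{normal} if every $\down a$ is commutative,
\emph{conormal} if every $\up c$ is, and \emph{strictly categorical} if every
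interval $[c,a]$ is. The last condition says that an interval has at most one
element of each class. It is equivalent to the original definition by cosets,
and it defines a variety \cite[Theorem~4.2, Corollary~4.3]{KL}. A skew lattice
is \emph{symmetric} if $a \land b = b \land a$ is equivalent to
$a \lor b = b \lor a$, and \emph{distributive} if it satisfies
$a \land (b \lor c) \land a = (a \land b \land a) \lor (a \land c \land a)$ and
the dual identity. The \emph{strongly distributive} skew lattices are the normal
symmetric ones with distributive reflection~\cite{L92}. Finally, a skew lattice
is \emph{cancellative} if $a = b$ follows from $c \land a = c \land b$ and
$c \lor a = c \lor b$, and also from $a \land c = b \land c$ and
$a \lor c = b \lor c$. Cancellative skew lattices form a variety, are symmetric,
have distributive reflections, and include the skew lattices in
rings~\cite{CKLS}.

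For brevity we call a cancellative strictly categorical skew lattice a
\emph{strict algebra}. The following lemma, for which we claim no novelty,
locates this variety among the familiar ones.

\begin{lemma}
  \label{lem:class}
  \begin{enumerate}
  \item A strictly categorical skew lattice is cancellative if, and only if, it
    is symmetric and has a distributive reflection, if, and only if, it is
    symmetric and distributive.
  \item A cancellative skew lattice with a relatively complemented reflection is
    strictly categorical.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) A strictly categorical skew lattice is distributive exactly when its
  reflection is \cite[Theorem~5.4.10]{Lbook}. It remains to derive cancellation
  from symmetry and a distributive reflection. By~\eqref{eq:decomposition} we
  may assume right-handedness, and by order duality we need only the first law.
  Let $m = c \land a = c \land b$ and $c \lor a = c \lor b$, so that $|a| = |b|$
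  and $m \leq a,b$. Put $c' = m \lor c$. Both $c' \land a$ and $a \land c'$ are
  above $m$ and have class $|m|$, so they are equal. By symmetry
  $a \leq a \lor c' = c' \lor a$, and likewise $b \leq c' \lor b = c' \lor a$.
  Thus $a$ and $b$ lie in one interval, and $a = b$.

  (2) Let $b, b' \in [c,a]$ have the same class, and let $|g|$ be its complement
  between $|c|$ and~$|a|$. Then $d = c \lor (a \land g \land a) \lor c$ lies in
  $[c,a]$ and has class~$|g|$. Hence $d \land b = c = d \land b'$ and
  $d \lor b = a = d \lor b'$, so $b = b'$.
\end{proof}

In particular strongly distributive skew lattices are strict, and so are
primitive ones \cite[Theorem~2.4.17]{Lbook}. The simplest examples are as
follows. On a non-empty set with a \emph{height function} $h$ into $\{0,1\}$
define
\[
  (k \land l,\; k \lor l) =
  \begin{cases}
    (l,k) & \text{if $h(l) \leq h(k)$,}\\
    (k,l) & \text{otherwise.}
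  \end{cases}
\]
A meet of several terms picks the last one of least height, and a join picks the
first one of greatest height. The result is a right-handed strict algebra in
which $k < l$ exactly when $h(k) < h(l)$. We call it a \emph{bipartite algebra};
when both heights occur, Leech calls it a degenerate primitive algebra. Every
height-preserving map between bipartite algebras is a homomorphism.

\subsection{Local systems and étale maps}

A \emph{path} in a poset $P$ is a finite sequence in which consecutive elements
are comparable. Paths divide $P$ into \emph{components}. The \emph{fundamental
groupoid} $\Pi(P)$ is obtained by viewing $P$ as a category and inverting all
arrows, so its arrows are homotopy classes of paths. The functor $\Pi$ preserves
finite products and filtered colimits~\cite{GZ}.

A \emph{local system} on $P$ is a functor $\MM$ from $P$ to sets which takes all
arrows to bijections, that is, an action of~$\Pi(P)$. We allow $\MM(p)$ to be
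empty. Its \emph{total poset} $M$ consists of the pairs $(p,m)$ with
$m \in \MM(p)$, where $(p,m) \leq (p',m')$ if $p \leq p'$ and $m$ is carried
to~$m'$. The projection $\pi : M \to P$ is a \emph{covering}: it is monotone and
maps $\up a$ and $\down a$ bijectively onto $\up\pi(a)$ and $\down\pi(a)$. Every
covering arises in this way, and natural transformations correspond to monotone
maps over~$P$.

Coverings inherit the structure of a skew lattice. The half of the next lemma
which concerns meets was observed for bands by Berger and Gehrke~\cite{BG}.

\begin{lemma}
  \label{lem:lift}
  Let $P$ be a right-handed skew lattice and $\pi : M \to P$ a non-empty
  covering. There is a unique right-handed skew lattice structure on $M$ whose
  natural order is the given one and for which $\pi$ is a homomorphism. In it
  $|a| \leq |b|$ if, and only if, $|\pi(a)| \leq |\pi(b)|$. If $P$ is strict
  then so is~$M$. A monotone map between two such coverings which lies over a
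  homomorphism is itself a homomorphism.
\end{lemma}

\begin{proof}
  By~\eqref{eq:R1} we have no choice: $a \land b$ is the lift of
  $\pi(a) \land \pi(b)$ below~$b$, and $a \lor b$ is the lift of
  $\pi(a) \lor \pi(b)$ above~$a$. This also proves the last claim. To verify an
  identity which holds in $P$, it suffices to find a common upper or lower bound
  for its two sides. Now $(a \land b) \land c$ and $a \land (b \land c)$ are
  below~$c$; the elements $a$ and $a \land (a \lor b)$ are below $a \lor b$; and
  $a$, $a \land a$, $(b \lor a) \land a$, $b \land a$, $a \land b \land a$ are
  all below~$a$. Together with the dual observations this gives the axioms.
  Uniqueness of lifts also shows that $a \land b = a$ exactly when $a \leq b$ in
  the given order, and that $b \land a = a$ exactly when
  $\pi(b) \land \pi(a) = \pi(a)$.

  Let $P$ be strict. Since $\pi$ is injective on intervals, $M$ is strictly
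  categorical. If $c \land a = c \land b$ and $c \lor a = c \lor b$, then
  $\pi(a) = \pi(b)$ and both elements are above $c \land a$, so $a = b$. The
  other cancellation law is dual.
\end{proof}

An \emph{étale map} $K \to X$ is a local homeomorphism, and $K_x$ denotes its
fiber over~$x$. We do not require $K$ to be Hausdorff. Sections are understood
to be continuous. They have open images, and any two agree on an open set.
Conversely, suppose that a set over $X$ is covered by a family of set-theoretic
sections, any two of which agree on an open set. Then it has a unique topology
in which the projection is étale and these sections are continuous. If $X$ is a
Stone space and the fibers over a clopen set $C$ are non-empty, there is a
section over $C$ through any prescribed point above~$C$, obtained by
partitioning $C$ into finitely many small clopen sets.

\section{Duality for commutative algebras}
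\label{sec:commutative}

A \emph{Priestley space} is a compact ordered space in which $x \not\leq y$
implies that some clopen upset contains $x$ but not~$y$. By compactness, if no
point of one closed set is below a point of another, then some clopen upset
contains the first set and misses the second. We call a Priestley space
\emph{bounded} if it has a least point $\bot$ and a greatest point
$\top \neq \bot$. The other points are \emph{proper}. A clopen upset is
\emph{admissible} if it contains $\top$ but not~$\bot$. The differences of
admissible sets form a base of neighborhoods at every proper point.

Adjoining new bounds to a lattice and applying Priestley
duality~\cite{Priestley}, we find that non-empty distributive lattices with all
homomorphisms are dual to bounded Priestley spaces with continuous monotone maps
preserving $\bot$ and~$\top$. The \emph{spectrum} of $L$ consists of its prime
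filters, including $\bot = \emptyset$ and $\top = L$, ordered by inclusion. The
map $u \mapsto \{x \mid u \in x\}$ is an isomorphism from $L$ onto the lattice
of admissible sets. The lattice has a least element exactly when $\top$ is
isolated, and a greatest one exactly when $\bot$ is. It is relatively
complemented exactly when distinct proper points are incomparable~\cite{BD}.

\section{Duality for strict algebras}
\label{sec:duality}

In the known dualities an element has a value at each point of its support, and
nothing elsewhere. Strict algebras are closed under order duality, so we should
expect a value at each point outside the support as well. Following
\cite{BCGGK}, we isolate the value of $a$ at a point of its support by forming
$c \lor (d \land a)$, where $d$ cuts $a$ down and $c$ overrides most of what is
left. The next lemma, which is the argument for distributivity in~\cite{KL},
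takes the place of normality. Until Section~\ref{sec:two-sided} all algebras are
right-handed.

\begin{lemma}
  \label{lem:dist}
  In a strictly categorical skew lattice
  \[
    c \lor (a \land b) = (c \lor a) \land (c \lor b)
  \]
  whenever the two sides have the same class. In a strict algebra this always
  holds, and the common value depends on $a$ only through~$|a|$.
\end{lemma}

\begin{proof}
  Both sides lie in $[c, c \lor b]$. For the right-hand side this follows
  from~\eqref{eq:R1}, and for the left-hand side from
  $c \lor (a \land b) \lor c \lor b = c \lor (a \land b) \lor b = c \lor b$. If
  the reflection is distributive, both have class $|c| \lor (|a| \land |b|)$.
\end{proof}

\subsection{From algebras to spaces}
\label{sec:algebras-to-spaces}

Let $S$ be a strict algebra, $L = S/\DD$, and $X$ the spectrum of~$L$. The
\emph{support} of $a \in S$ is $U_a = \{x \in X \mid |a| \in x\}$. Fix
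$x \in X$, and call $a$ \emph{upper} if $x \in U_a$ and \emph{lower} otherwise.

Suppose first that $x$ is proper. For upper $a$ and $b$ we write
$a \approx_x b$ if there are a lower $c$ and an upper $d$ such that
\begin{equation}
  \label{eq:witness}
  c \lor (d \land a) = c \lor (d \land b),
\end{equation}
and we call $(c,d)$ a \emph{witness}. For lower $a$ and $b$ we use the dual
equation $(a \lor c) \land d = (b \lor c) \land d$, again with $c$ lower and $d$
upper. An upper element is never related to a lower one. If $x$ is $\bot$ or
$\top$, we let $a \approx_x b$ mean that $a$ and $b$ lie in the same component
of the poset~$S$.

Witnesses can be refined: if \eqref{eq:witness} holds, then it holds for all
$c'$, $d'$ with $|c'| \geq |c|$ and $|d'| \leq |d|$. Indeed, by
Lemma~\ref{lem:dist},
\[
  c' \lor (d' \land a) = c' \lor c \lor (d' \land d \land a)
  = c' \lor \bigl((c \lor d') \land (c \lor (d \land a))\bigr),
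\]
and the same is true of~$b$. Two witnesses $(c,d)$ and $(c',d')$ have the common
refinement $(c \lor c', d \land d')$. From this and its dual we see that
$\approx_x$ is an equivalence relation. Let $K_x = S/{\approx_x}$, and let
$\hat a(x) \in K_x$ be the equivalence class of~$a$. We make $K_x$ a bipartite
algebra by giving $\hat a(x)$ height $1$ when $a$ is upper and height $0$ when
it is lower.

\begin{proposition}
  \label{prop:stalk}
  The map $a \mapsto \hat a(x)$ is a homomorphism $S \to K_x$. Every
  homomorphism from $S$ to a bipartite algebra which takes upper elements to
  height $1$ and lower elements to height $0$ factors uniquely through it.
\end{proposition}

\begin{proof}
  Let $x$ be proper and $a$ upper. We claim that
  \[
    a \lor b \approx_x a \text{ for all $b$,}\qquad
    b \land a \approx_x a \text{ for upper $b$,}\qquad
    b \lor a \approx_x a \text{ for lower $b$.}
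  \]
  For the first relation take $d = a$, and for the second $d = b$, with any
  lower~$c$. For the third take $c = b$ and any upper $d$, since
  Lemma~\ref{lem:dist} gives
  $b \lor (d \land (b \lor a)) = (b \lor d) \land (b \lor a)
  = b \lor (d \land a)$. Dually, for lower~$a$,
  \[
    b \land a \approx_x a \text{ for all $b$,}\qquad
    a \lor b \approx_x a \text{ for lower $b$,}\qquad
    a \land b \approx_x a \text{ for upper $b$.}
  \]
  These six relations cover all cases in the definition of the bipartite
  operations. If $f$ is a homomorphism as in the statement, with $a$, $d$ upper
  and $c$ lower, then $f(c \lor (d \land a)) = f(a)$. Hence $f$ identifies
  related upper elements, and dually related lower ones.

  If $x$ is $\bot$ or $\top$, all elements have the same height. The map is a
  homomorphism by~\eqref{eq:R1}, and $f$ is constant on components because
  comparable elements of equal height are equal.
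\end{proof}

A \emph{bipartite space} over a bounded Priestley space $X$ is an étale map
$K \to X$ with a continuous height function $h : K \to \{0,1\}$, such that
$E = h^{-1}(1)$ projects onto $X - \{\bot\}$ and $F = h^{-1}(0)$ projects onto
$X - \{\top\}$. Thus it is just a pair of étale spaces $E$ and $F$, and each of
its fibers is a bipartite algebra.

\begin{proposition}
  \label{prop:etale}
  The disjoint union $K_S$ of the algebras $K_x$ has a unique topology in which
  it is a bipartite space over $X$ and every $\hat a$ is a section.
\end{proposition}

\begin{proof}
  We check that $\hat a$ and $\hat b$ agree on an open set. Let
  $a \approx_x b$. If $x$ is proper and $a$, $b$ are upper with witness $(c,d)$,
  then the same witness serves throughout $(U_a \cap U_b \cap U_d) - U_c$, which
  consists of proper points. If $x = \top$, choose a path $a_0, \ldots, a_n$
  from $a$ to~$b$. For $y \in \bigcap_i U_{a_i}$ consecutive values
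  $\hat a_i(y)$ are comparable and have height~$1$, so all of them are equal.
  The remaining cases are dual. The height is continuous because
  $h \circ \hat a$ is the characteristic function of~$U_a$. Finally, there are
  upper elements unless $x = \bot$, and lower elements unless $x = \top$.
\end{proof}

For any bipartite space $K$, let $\Gamma(K)$ be the set of global sections
$\sigma$ for which $h \circ \sigma$ is monotone. The \emph{support}
$U_\sigma = \sigma^{-1}(E)$ is then admissible. The pointwise meet or join of
$\sigma$ and $\sigma'$ agrees with one of them on a clopen set and with the
other on its complement, and its support is $U_\sigma \cap U_{\sigma'}$ or
$U_\sigma \cup U_{\sigma'}$. Hence $\Gamma(K)$ is a subalgebra of $\prod_x K_x$
and is strict. Its order is pointwise, so $\sigma \leq \sigma'$ means that
$U_\sigma \subseteq U_{\sigma'}$ and that the two sections agree outside
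$U_{\sigma'} - U_\sigma$.

We now have a homomorphism $a \mapsto \hat a$ from $S$ to $\Gamma(K_S)$. In
contrast with the known dualities it need not be injective. The next proposition
says exactly how it fails to be, and is the heart of the proof.

\begin{proposition}
  \label{prop:covering}
  The map $S \to \Gamma(K_S)$, $a \mapsto \hat a$, is a covering.
\end{proposition}

\begin{proof}
  Passing to the order dual of $S$ replaces each prime filter by its complement
  and exchanges $E$ with~$F$. So it suffices to show that $\up a$ is mapped
  bijectively onto~$\up\hat a$.

  For injectivity, let $b, b' \geq a$ and $\hat b = \hat b'$, so that
  $|b| = |b'|$. For $u \in L$ let $b_u = a \lor (g \land b)$, where $|g| = u$.
  This is the only element of $[a,b]$ of class $|a| \lor (u \land |b|)$. Define
  $b'_u$ similarly, and put
  \[
    I = \{u \in L \mid b_u = b'_u\}.
  \]
  Comparing classes in $[a,b]$, we get $b_{u \lor v} = b_u \lor b_v$, and
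  $b_v = a \lor (g \land b_u)$ whenever $|g| = v \leq u$. The same holds
  for~$b'$, so $I$ is an ideal, and it contains~$|a|$. If $|b| \in I$ then
  $b = b'$.

  Suppose that $|b| \notin I$, and let $x$ be maximal among the filters which
  contain $|b|$ and miss~$I$. Then $x$ is prime, and it is a proper point. Since
  $\hat b(x) = \hat b'(x)$, there is a witness $(c,d)$ for $b \approx_x b'$. By
  maximality the filter generated by $x$ and $|c|$ meets~$I$. After refining $d$
  we may therefore assume that $u \land |c| \in I$, where $u = |d| \in x$. Put
  $c' = a \lor c$. On one hand,
  \[
    c' \lor b_u = a \lor c \lor (d \land b)
    = a \lor c \lor (d \land b') = c' \lor b'_u .
  \]
  On the other hand, $c' \land b_u$ lies in $[a,b]$ and has class
  $|a| \lor (u \land |c| \land |b|)$, and similarly for~$b'$, so that
  \[
    c' \land b_u = b_{u \land |c|} = b'_{u \land |c|} = c' \land b'_u .
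  \]
  Cancellation gives $b_u = b'_u$. Thus $u \in I \cap x$, a contradiction.

  For surjectivity, let $\sigma \geq \hat a$. The set $C = U_\sigma - U_a$ is
  compact and consists of proper points. For $x \in C$ we have
  $\sigma(x) = \hat d(x)$ for some $d$ with $x \in U_d$, and $\sigma$ agrees
  with $\hat d$ on a neighborhood $U_{d'} - U_c$ of~$x$. Replacing $d$ by
  $d' \land d$, we may take this neighborhood to be $U_d - U_c$. Hence $C$ is
  covered by finitely many sets $U_{d_i} - U_{c_i}$, $1 \leq i \leq n$, on which
  $\sigma = \hat d_i$. Choose $g$ with $U_g = U_\sigma$ and define
  \[
    b_0 = a \lor g, \qquad
    b_i = a \lor (c_i \land b_{i-1}) \lor (b_{i-1} \land d_i) \lor b_{i-1}.
  \]
  Each $b_i$ is above $a$ and has support $U_\sigma$, so $\hat b_i$ agrees with
  $\hat a$, and hence with $\sigma$, outside~$C$. At $y \in C$ the join picks
  its first term of height~$1$. Therefore
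  $\hat b_i(y) = \hat d_i(y) = \sigma(y)$ if $y \in U_{d_i} - U_{c_i}$, and
  $\hat b_i(y) = \hat b_{i-1}(y)$ otherwise. It follows that
  $\hat b_n = \sigma$.
\end{proof}

\subsection{From spaces to algebras}
\label{sec:spaces-to-algebras}

A \emph{skew Priestley space} is a triple $(X,K,\MM)$, where $X$ is a bounded
Priestley space, $K$ is a bipartite space over $X$, and $\MM$ is a local system
on the poset $\Gamma(K)$. Writing $\pi : M \to \Gamma(K)$ for the associated
covering, we impose one condition:
\begin{quote}
  (N) for $x = \bot$ and $x = \top$, the map $a \mapsto \pi(a)(x)$ induces a
  bijection from the set of components of $M$ onto~$K_x$.
\end{quote}
This is only a normalization. It says that the two improper fibers do nothing
but list the components, and it lets us treat all homomorphisms alike. By
Propositions~\ref{prop:etale} and~\ref{prop:covering} and the definition of
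$\approx_\bot$ and $\approx_\top$, every strict algebra $S$ gives a skew
Priestley space $\FunS(S)$, whose local system assigns to $\sigma$ the set
$\{a \in S \mid \hat a = \sigma\}$.

Conversely, the total poset $M$ of a skew Priestley space is non-empty by~(N),
so Lemma~\ref{lem:lift} makes it a strict algebra $\FunA(X,K,\MM)$. Explicitly,
\[
  (\sigma,m) \land (\sigma',m') = (\sigma \land \sigma', m'), \qquad
  (\sigma,m) \lor (\sigma',m') = (\sigma \lor \sigma', m),
\]
where on the right $m'$ is transported down from $\sigma'$ and $m$ is
transported up from~$\sigma$. We show that this algebra remembers the space.

\begin{proposition}
  \label{prop:reconstruct}
  Let $M = \FunA(X,K,\MM)$.
  \begin{enumerate}
  \item The map $a \mapsto U_{\pi(a)}$ identifies $M/\DD$ with the lattice of
    admissible subsets of~$X$, and hence $X$ with the spectrum of $M/\DD$.
  \item For each $x \in X$ the homomorphism $a \mapsto \pi(a)(x)$ maps $M$ onto
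    $K_x$, and its kernel is $\approx_x$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $a \in M$, and let $W \supseteq U_{\pi(a)}$ be admissible. Replace
  $\pi(a)$ on the clopen set $W - U_{\pi(a)}$ by a section of~$E$, which may
  pass through a prescribed point, and lift the result. We obtain an element
  above $a$ whose image under $\pi$ has support~$W$. Dually we may shrink the
  support to any smaller admissible set, using~$F$.

  (1) By Lemma~\ref{lem:lift}, $|a| \leq |b|$ is equivalent to
  $U_{\pi(a)} \subseteq U_{\pi(b)}$. Every admissible set occurs, since we may
  first enlarge a support and then shrink it. From now on we write $U_a$ for
  $U_{\pi(a)}$.

  (2) For $\bot$ and $\top$ this is~(N), so let $x$ be proper. Starting from an
  element whose support omits $x$ and enlarging the support, we reach any
  prescribed point of $E_x$. Dually we reach any point of~$F_x$. The kernel
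  contains $\approx_x$ by Proposition~\ref{prop:stalk}. Conversely, let
  $\pi(a)(x) = \pi(b)(x)$. By order duality we may assume that this value has
  height~$1$. There are $c,d \in M$ such that
  $x \in U_d - U_c \subseteq U_a \cap U_b$ and $\pi(a) = \pi(b)$ on $U_d - U_c$.
  The images under $\pi$ of $c \lor (d \land a)$ and $c \lor (d \land b)$ both
  agree with $\pi(a)$ on $U_d - U_c$, and with $\pi(c)$ everywhere else. The two
  elements are above~$c$, so they are equal. Thus $a \approx_x b$.
\end{proof}

Morphisms are defined as for ringed spaces, with the structure moving against
the points. A \emph{morphism} $(X',K',\MM') \to (X,K,\MM)$ consists of
\begin{enumerate}
\item a continuous monotone map $\varphi : X' \to X$ preserving $\bot$
  and~$\top$,
\item a continuous height-preserving map $\kappa : \varphi^* K \to K'$
  over~$X'$, where $\varphi^* K = X' \times_X K$,
\item a natural transformation $\mu : \MM \to \MM' \circ \Gamma(\kappa)$.
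\end{enumerate}
Here $\Gamma(\kappa) : \Gamma(K) \to \Gamma(K')$ takes $\sigma$ to the section
$y \mapsto \kappa(y, \sigma(\varphi(y)))$. It is a homomorphism because $\kappa$
preserves heights. Morphisms are composed componentwise. The transformation
$\mu$ is the same as a monotone map $f : M \to M'$ such that
\begin{equation}
  \label{eq:morphism}
  \pi'(f(a))(y) = \kappa\bigl(y, \pi(a)(\varphi(y))\bigr)
  \qquad (a \in M,\ y \in X').
\end{equation}
By Lemma~\ref{lem:lift} the map $f$ is a homomorphism, and we set
$\FunA(\varphi,\kappa,\mu) = f$.

\subsection{Duality for right-handed algebras}

We have a contravariant functor $\FunA$ from skew Priestley spaces to
right-handed strict algebras. It is essentially surjective. Indeed,
$a \mapsto \hat a$ is both a covering and a homomorphism, so the uniqueness in
Lemma~\ref{lem:lift} gives $\FunA(\FunS(S)) \cong S$.

To see that it is full and faithful, let $f : M \to M'$ be a homomorphism
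between the algebras of two skew Priestley spaces. It is monotone, so we must
show that exactly one pair $(\varphi,\kappa)$ satisfies~\eqref{eq:morphism}.
Taking heights in that equation gives
\[
  U_{f(a)} = \varphi^{-1}(U_a) \qquad (a \in M).
\]
By Proposition~\ref{prop:reconstruct}(1) and Priestley duality there is exactly
one such $\varphi$, namely the dual of the induced map $M/\DD \to M'/\DD$. Fix
$y \in X'$. The homomorphism $a \mapsto \pi'(f(a))(y)$ from $M$ to $K'_y$ takes
$a$ to height $1$ exactly when $\varphi(y) \in U_a$. By
Propositions~\ref{prop:stalk} and~\ref{prop:reconstruct}(2) it factors through a
unique map $K_{\varphi(y)} \to K'_y$, which preserves heights. These maps form
the only $\kappa$ satisfying~\eqref{eq:morphism}. It is continuous because
$\varphi^* K$ is covered by the open images of the sections
$y \mapsto (y, \pi(a)(\varphi(y)))$, and $\kappa$ carries each of these to the
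continuous section $\pi'(f(a))$.

Hence $\FunA$ is a dual equivalence with inverse $\FunS$, and we arrive at our
main result.

\begin{theorem}
  \label{thm:main}
  The category of right-handed cancellative strictly categorical skew lattices
  and all homomorphisms is dual to the category of skew Priestley spaces.
\end{theorem}

Neither hypothesis can be weakened for this kind of representation, since by
Lemma~\ref{lem:lift} every non-empty covering of an algebra $\Gamma(K)$ is
cancellative and strictly categorical.

\subsection{Duality for two-sided algebras}
\label{sec:two-sided}

As in~\cite{BC}, we remove right-handedness by doubling the structure over the
base. A \emph{pair} consists of two skew Priestley spaces with the same~$X$, and
a morphism of pairs consists of two morphisms with the same~$\varphi$.

\begin{theorem}
  \label{thm:two-sided}
  The category of cancellative strictly categorical skew lattices and all
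  homomorphisms is dual to the category of pairs of skew Priestley spaces with a
  common base.
\end{theorem}

\begin{proof}
  Consider the category whose objects consist of a right-handed strict algebra
  $A$ and a left-handed one $B$ with a common reflection~$L$. Its morphisms are
  pairs of homomorphisms which induce the same map of reflections. By
  Theorem~\ref{thm:main} and its mirror image, it is dual to the category of
  pairs. Strict algebras form a variety, so $S \mapsto (S/\LL, S/\RR)$ and
  $(A,B) \mapsto A \times_L B$ are functors between it and the category of
  strict algebras. One composite is naturally isomorphic to the identity
  by~\eqref{eq:decomposition}. So is the other, because $\LL$ and $\RR$ on
  $A \times_L B$ are the kernels of the projections onto $A$ and~$B$.
\end{proof}

\section{Variations}
\label{sec:variations}

For the duality to be useful we must be able to list the local systems on
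$\Gamma(K)$ from the topological data. In this section we do so in three cases,
working again with right-handed algebras. The first explains why local systems
were not seen before. A \emph{zero} is a least element of the natural order. In
its presence $\down a$ is an interval, so the strict algebras with zero are
exactly the strongly distributive skew lattices with zero.

\begin{proposition}
  \label{prop:zero}
  The algebra $M$ of a skew Priestley space has a zero if, and only if, $\top$
  is isolated and $K_\top$ and all $F_x$, $x \neq \top$, are singletons. In this
  case $\pi : M \to \Gamma(K)$ is an isomorphism.
\end{proposition}

\begin{proof}
  If $M$ has a zero $o$, then $M/\DD$ has a least element and $M$ is connected,
  so $\top$ is isolated and $K_\top$ is a singleton. Each point of $F_x$ has the
  form $\pi(a)(x) \geq \pi(o)(x)$, and hence equals $\pi(o)(x)$. Conversely,
  under the stated conditions $\Gamma(K)$ has a least element, so it is simply
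  connected. By (N) the covering $M$ is connected, so $\pi$ is an isomorphism.
\end{proof}

Here $F$ and $\MM$ disappear, and $M$ consists of the sections of $E$ over the
compact open upsets of $X - \{\bot,\top\}$. Up to conventions about handedness
and order, this is the duality of~\cite{BCGGK}, whose morphisms are those for
which $\varphi$ takes proper points to proper points. If the proper points are
incomparable, we get the skew Boolean algebras of~\cite{Ku}. If the algebra also
has intersections, the part of $E$ over the proper points is the skew spectrum
of~\cite{BC}. For a homomorphism which preserves zero and intersections,
$\kappa$ is injective on the relevant fibers, and the partial map of total
spaces used in~\cite{BC} is obtained by inverting it.

Next suppose that the reflection is bounded and has at least two elements. Then
$Y = X - \{\bot,\top\}$ is a non-empty Priestley space, and
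$\Gamma(K) = K_\bot \times \Gamma_Y \times K_\top$, where $\Gamma_Y$ is the
poset of sections over $Y$ with monotone height. By~(N), giving $K_\bot$,
$K_\top$ and $\MM$ amounts to giving an arbitrary non-empty local system
on~$\Gamma_Y$. Let $T$ and $Z$ be the sets of sections of $E$ and $F$ over $Y$,
and choose $\tau_0 \in T$ and $\zeta_0 \in Z$. Let $G$ be the group with
generators $g(\tau,\zeta)$, for $\tau \in T$ and $\zeta \in Z$, subject to
$g(\tau_0,\zeta) = g(\tau,\zeta_0) = 1$ and to
\begin{equation}
  \label{eq:square}
  g(\tau,\zeta)\, g(\tau',\zeta)^{-1} g(\tau',\zeta')\, g(\tau,\zeta')^{-1} = 1
\end{equation}
whenever there are no points $x \leq y$ in $Y$ with $\zeta(x) \neq \zeta'(x)$
and $\tau(y) \neq \tau'(y)$.

\begin{proposition}
  \label{prop:presentation}
  The category of local systems on $\Gamma_Y$ is equivalent to the category of
  $G$-sets.
\end{proposition}

\begin{proof}
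  The sets where $\zeta \neq \zeta'$ and where $\tau \neq \tau'$ are closed. So
  the side condition of~\eqref{eq:square} says that some clopen upset contains
  the first and misses the second. Equivalently, some $\sigma \in \Gamma_Y$ lies
  above $\zeta, \zeta'$ and below $\tau, \tau'$. The subposet $B = T \cup Z$ is
  a complete bipartite graph, and the edges which meet $\tau_0$ or $\zeta_0$
  form a spanning tree. Thus $G$-sets are equivalent to those local systems
  $\NN$ on $B$ in which transport is trivial around every square admitting such
  a~$\sigma$. The restriction to $B$ of a local system on $\Gamma_Y$ has this
  property.

  Conversely, let such an $\NN$ be given. For $\sigma \in \Gamma_Y$ let
  $T_\sigma = T \cap \up\sigma$ and $Z_\sigma = Z \cap \down\sigma$, both of
  which are non-empty. The fundamental group of the complete bipartite graph
  $B_\sigma = T_\sigma \cup Z_\sigma$ is generated by squares, so $\NN$ is
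  trivial on it. Let $\MM(\sigma)$ be the set of families
  $(n_\beta \in \NN(\beta))_{\beta \in B_\sigma}$ which are invariant under
  transport. Evaluation at any $\beta$ is a bijection
  $\MM(\sigma) \to \NN(\beta)$. For $\sigma \leq \sigma'$, match the families
  which agree on the connected graph
  $B_\sigma \cap B_{\sigma'} = T_{\sigma'} \cup Z_\sigma$. These bijections
  compose correctly because
  $B_\sigma \cap B_{\sigma'} \cap B_{\sigma''} \neq \emptyset$ for
  $\sigma \leq \sigma' \leq \sigma''$. Evaluation identifies the restriction of
  $\MM$ with~$\NN$. If $\NN$ was itself the restriction of some $\MM'$, then
  transport from $\sigma$ to $B_\sigma$ identifies $\MM'$ with~$\MM$. Both
  identifications are natural.
\end{proof}

Thus a right-handed strict algebra with such a reflection is given by a
Priestley space, two surjective étale maps into it, and a non-empty $G$-set.
When $Y$ is a single point this is Leech's coordinatization of primitive skew
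lattices~\cite{L93}.

Lastly we consider the setting of Stone duality proper, where no bounds are
needed. Note that $\Pi(K_x)$ is the free groupoid on the complete bipartite
graph with parts $E_x$ and~$F_x$.

\begin{proposition}
  \label{prop:free}
  If the proper points of $X$ are incomparable, then $\Pi(\Gamma(K))$ is the
  groupoid of global sections of a sheaf of groupoids on $X$ with stalks
  $\Pi(K_x)$. In particular, a closed path in $\Gamma(K)$ is null-homotopic if,
  and only if, its value in every $K_x$ is.
\end{proposition}

\begin{proof}
  For a clopen $O \subseteq X$ let $K(O)$ be the poset of all sections over~$O$.
  Every clopen set which contains $\top$ but not $\bot$ is now an upset, so
  $\Gamma(K) = K(X)$. The functor $O \mapsto K(O)$ turns finite disjoint unions
  into products. Its colimit over the clopen neighborhoods of $x$ is the poset
  $K_x$, since equalities and heights of sections persist near~$x$. As $\Pi$
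  preserves finite products and filtered colimits, $O \mapsto \Pi(K(O))$ also
  turns finite disjoint unions into products, and has colimit $\Pi(K_x)$ at~$x$.
  On the clopen sets of a Stone space the first property is the sheaf condition.
\end{proof}

Together with Lemma~\ref{lem:class}(2), this gives a form of
Theorem~\ref{thm:main} in which strict categoricity is not assumed.

\begin{theorem}
  \label{thm:stone}
  The category of right-handed cancellative skew lattices with relatively
  complemented reflection is dual to the category of skew Priestley spaces whose
  proper points are incomparable. The local system of such a space is an action
  of the groupoid of global sections of the sheaf of free groupoids $\Pi(K_x)$.
\end{theorem}

For example, a right-handed cancellative skew lattice with reflection
$\{0,1\}^n$ is given by $n$ complete bipartite graphs, together with $n$
commuting actions of their fundamental groups on a non-empty set.

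\section{Varieties of strictly categorical skew lattices}
\label{sec:varieties}

A primitive skew lattice is \emph{order-closed} if $b < a > b' < a'$ implies
$b < a'$. A skew lattice is order-closed if all its primitive subalgebras are.
The order-closed strictly categorical skew lattices form a variety, which
contains the normal and the conormal ones, and Leech calls its members
\emph{paranormal}. He asks \cite[p.~189]{Lbook} whether it is the join of the
varieties of normal and conormal skew lattices, and whether its distributive
symmetric members are generated by the order-closed primitive algebras.

In the setting of Proposition~\ref{prop:presentation} each generator of $G$ is
transport around a square, so order-closedness makes the action trivial and
leaves only $E$ and~$F$. This suggests how to split a paranormal algebra, and
the argument turns out to need no cancellation.

\begin{theorem}
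  \label{thm:paranormal}
  \begin{enumerate}
  \item Every variety of paranormal skew lattices is generated by its normal and
    conormal members. In particular, the variety of all paranormal skew lattices
    is the join of the varieties of normal and conormal skew lattices.
  \item The variety of distributive symmetric paranormal skew lattices is
    generated by the order-closed primitive skew lattices.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By~\eqref{eq:decomposition} it is enough to consider a finitely generated
  right-handed paranormal algebra~$S$. Its reflection is bounded. Choose $z$ in
  the least class and $t$ in the greatest. The map $a \mapsto z \lor a$
  preserves joins by~\eqref{eq:R2} and meets by Lemma~\ref{lem:dist}, so it is a
  homomorphism into the normal subalgebra~$\up z$. Dually $a \mapsto a \land t$
  is a homomorphism into the conormal subalgebra~$\down t$. By~\eqref{eq:R1} the
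  components of $S$ form a quotient $R$ with a single class, which is normal. We
  claim that the resulting homomorphism
  \[
    S \to R \times \up z \times \down t
  \]
  is injective. This is clear if $S$ has one class, so assume it has more.

  Let $a$ and $a'$ have the same image, and put $z' = z \land a \leq a$ and
  $t' = a' \lor t \geq a'$. These lie in one component, so there is a path
  $z' = p_0 \leq p_1 \geq p_2 \leq \cdots \leq p_{2n+1} = t'$. Replacing
  $p_{2i}$ by $z \land p_{2i}$ and $p_{2i+1}$ by $p_{2i+1} \lor t$ moves it into
  the primitive subalgebra formed by the two extreme classes. Order-closedness
  and induction on $n$ give $z' \leq t'$. Now
  \begin{gather*}
    z' \lor a' = z' \lor z \lor a' = z' \lor z \lor a = a, \\
    a \land t' = a \land t \land t' = a' \land t \land t' = a'.
  \end{gather*}
  The first line shows that $a \leq t'$, and then the second gives $a = a'$.
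  This proves~(1).

  If $S$ is distributive and symmetric, it is strict by Lemma~\ref{lem:class}.
  By Proposition~\ref{prop:zero} the algebra $\up z$ then embeds in a product of
  bipartite algebras, and dually so does~$\down t$. The algebra $R$ is itself
  bipartite. Every bipartite algebra embeds in an order-closed primitive one,
  and those are distributive, symmetric and paranormal. This proves~(2).
\end{proof}

It is natural to expect that, without order-closedness, the primitive skew
lattices generate all strict algebras. One might also expect every strict
algebra to embed in one with a relatively complemented reflection, as strongly
distributive ones do~\cite{BCGGK,BG}. The duality shows where to look for a
counterexample to both: Proposition~\ref{prop:free} may fail when two proper
points are comparable.

\begin{theorem}
  \label{thm:example}
  There is a distributive, symmetric, strictly categorical skew lattice with
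  sixteen elements which does not belong to the variety generated by the
  primitive skew lattices. It does not embed in any cancellative skew lattice
  with a relatively complemented reflection.
\end{theorem}

\begin{proof}
  For variables $a,b,c,d$ put $m_1 = b \land a$, $m_2 = a \land b$,
  $z_i = c \land m_i$ and $t_i = m_i \lor d$. In a right-handed skew lattice
  these give a path
  \begin{equation}
    \label{eq:path}
    z_1 \;\leq\; t_1 \;\geq\; p = z_2 \land t_1 \;\leq\;
    q = p \lor t_2 \;\geq\; z_1 \land q ,
  \end{equation}
  and $|z_1| = |z_2| \leq |m_1| = |m_2| \leq |t_1| = |t_2|$. We consider the
  identity
  \begin{equation}
    \label{eq:identity}
    z_1 \land q = z_1 .
  \end{equation}

  Suppose there are at most two classes. Then $z_i = m_i$ for both $i$, or
  $t_i = m_i$ for both~$i$. In the first case $|p| = |m_i|$, so
  $q = p \lor d = p \lor t_1 = t_1$. In the second case
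  $p = c \land m_2 \land m_1 = z_1$, so $q \geq z_1$. Either way
  \eqref{eq:identity} holds, and the closed path \eqref{eq:path} is
  null-homotopic because it only retraces its steps.

  It follows that \eqref{eq:identity} holds in every right-handed member of the
  variety generated by the primitive skew lattices. Indeed, a right-handed
  quotient of $A \subseteq \prod_j P_j$ is a quotient of
  $A/\LL \subseteq \prod_j P_j/\LL$. The identity also holds in every
  right-handed cancellative $B$ with a relatively complemented reflection. There
  the image of \eqref{eq:path} in $\Gamma(K_B)$ is closed and null-homotopic in
  each fiber. By Proposition~\ref{prop:free} it is null-homotopic, so its lift
  \eqref{eq:path} is closed. A right-handed subalgebra of an arbitrary $B$
  embeds in $B/\LL$, so it now suffices to find a right-handed strict algebra
  with sixteen elements which violates~\eqref{eq:identity}.

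  Let $Y$ be the chain $x < y$. Let $F_x$ and $E_y$ have two points each, and
  $E_x$ and $F_y$ one point each. Then $\Gamma_Y$ has eight elements
  \[
    \zeta_i < \sigma_{ij} < \tau_j \qquad (i,j \in \{1,2\}),
  \]
  where $i$ records the value in $F_x$ and $j$ the value in~$E_y$. Since
  $x < y$, no non-trivial relation~\eqref{eq:square} is imposed, and $G$ is
  infinite cyclic. Let its generator exchange the points of a two-element set.
  Explicitly, all the sets of the local system are $\{1,-1\}$, and transport is
  the identity except along $\zeta_2 < \tau_2$ and $\sigma_{22} < \tau_2$, where
  it changes the sign. The resulting strict algebra has sixteen elements.

  Choose $a$ over $\sigma_{11}$, $b$ over $\sigma_{22}$, $c$ over $\zeta_1$ and
  $d$ over~$\tau_1$. Then $m_1 = a$ and $m_2 = b$, so $z_i$ lies over $\zeta_i$
  and $t_i$ over~$\tau_i$. The path \eqref{eq:path} therefore lies over
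  $\zeta_1 < \tau_1 > \zeta_2 < \tau_2 > \zeta_1$. The sign changes exactly once
  along it, and so $z_1 \land q \neq z_1$.
\end{proof}

\end{document}
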